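\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdist}{\stackrel{\mathcal{L}}{=}}
\newcommand{\Step}[1]{\smallskip\noindent\textsc{Step #1.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Tail Asymptotics for Contracting Smoothing Transformations]{Precise Tail Asymptotics for Fixed Points of Contracting Smoothing Transformations and the Quicksort Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $d\ge1$, a uniform random variable $U$ and a toll function $\mathbf g:[0,1]\to\R^d$, consider the attracting fixed point of the smoothing transform
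$$X\eqdist UX_1+(1-U)X_2+\mathbf g(U).$$
The classical examples are the limit law $Y$ of the number of comparisons made by Quicksort, and the joint limit law of comparisons and exchanges. In 1999 Knessl and Szpankowski predicted asymptotic formulas for both tails of $Y$.

We determine both tails of $Y$, and of its density, up to a factor $1+o(1)$. The prediction for the right tail is correct; we prove it for multivariate equations, in an open half-space of directions. The prediction $\P(Y\le-x)\sim c_1\exp(-c_2e^{\Gamma x})$ for the left tail is false: the constants have to be replaced by analytic functions of period $2\ln2-1$, and the one in the exponent is not constant. As a by-product, $Y$ is not infinitely divisible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The (multivariate) smoothing transform}
Let $A_1,\dots,A_N$ be random $d\times d$ matrices and $Q$ a random vector. A fixed point of the smoothing transform is a solution of
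\begin{equation}\label{eq:general}
X\eqdist\sum_{i=1}^NA_iX_i+Q,
\end{equation}
the $X_i$ being independent copies of $X$, independent of the coefficients. The fixed points obtained by iterating from a point mass are called attracting. A basic problem is to find the decay of $\P(\langle e,X\rangle>x)$ for $e\in\R^d$.

When the weights can expand, the typical answer is a power of $x$. This was shown for $d=1$ in \cite{Gui90,JO12} and for matrices in \cite{BDMM13,Mir13}. Buraczewski and Mentemeier \cite{BM15} proved that the power found in the last two papers is the true order.

They set aside the case of contracting weights, which contains the example they call classical: the joint law of comparisons and exchanges in Quicksort. The tails are then thin, and the general theory \cite{Liu96,AD17} describes them on a logarithmic scale. The present paper gives precise asymptotics in this case for the equations
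\begin{equation}\label{eq:SFPE}
X\eqdist UX_1+(1-U)X_2+\mathbf g(U),\qquad U\text{ uniform on }[0,1].
\end{equation}

\subsection{The Quicksort distribution}
Let $C_n$ be the number of comparisons used by Quicksort on a random permutation of $n$ keys. R\'egnier \cite{Reg89} and R\"osler \cite{Roe91} proved that $(C_n-\E C_n)/n$ converges in law. The limit $Y$ is the attracting fixed point of \eqref{eq:SFPE} with $d=1$ and toll $1+2u\ln u+2(1-u)\ln(1-u)$. It has a smooth density $f_Y$, see \cite{TH95,FJ00}.

Using formal asymptotic methods, Knessl and Szpankowski \cite{KS99} obtained formulas for both tails. With $\Gamma=(2-1/\ln2)^{-1}$, their formula for the left tail reads
\begin{equation}\label{eq:KS}
\P(Y\le-x)\sim c_1\exp\big(-c_2e^{\Gamma x}\big),\qquad x\to\infty,
\end{equation}
for constants $c_1,c_2>0$. The formula for the right tail is \eqref{eq:right} below.

The best rigorous results known to us are due to Janson \cite{Jan15} and to Fill and Hung \cite{FH19a,FH19b}:
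\begin{gather*}
\exp\big(-e^{\Gamma x+\ln\ln x+O(1)}\big)\le\P(Y\le-x)\le\exp\big(-e^{\Gamma x+O(1)}\big),\\
\P(Y>x)=\exp\big(-x\ln x-x\ln\ln x+O(x)\big),
\end{gather*}
together with corresponding bounds for the density. In \cite{FH19b} the predicted right tail is moreover proved as an upper bound, up to a power of $x$. Thus on the left even the order of $\ln\P(Y\le-x)$ was not known, and on the right the bounds differed by a factor $e^{O(x)}$.

\subsection{What is proved here?}
We find asymptotic equivalents for both tails of $Y$ and of $f_Y$. On the right the formula of Knessl and Szpankowski holds. Our proof covers vector-valued tolls, and in particular the joint law of comparisons and exchanges.

On the left, \eqref{eq:KS} fails, even after taking logarithms: $e^{-\Gamma x}\ln\P(Y\le-x)$ oscillates and has no limit. The reason is that the cheapest way to make $Y$ very negative is to split the keys almost evenly many times, so that the problem retains a dyadic scale. Periodic functions of this kind are familiar from branching processes, where they tend to be very nearly constant, see \cite{Dub82,BB91}. Showing that ours is not constant therefore needs a structural argument. We obtain one from the delay equation $y'(\tau)=y(\tau-1)^2$.

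\section{Notations}

\subsection{Toll functions}
Write $H(u)=-u\ln u-(1-u)\ln(1-u)$, so that $\int_0^1H=1/2$. Let $\mathbf F:[0,1]\to\R^d$ be real-analytic on the closed interval, with $\mathbf F(u)=\mathbf F(1-u)$. One may think of $\mathbf F(u)$ as the cost per key of a split in proportions $u$ and $1-u$. We consider the centred tolls
$$\mathbf g(u)=\mathbf F(u)-2H(u)\int_0^1\mathbf F(s)\,ds .$$
Equation \eqref{eq:SFPE} has a unique solution $X$ with mean zero and finite variance. It is the limit in law of the iterates of the right-hand side started from $0$, see \cite{Roe91,Roe92,Nei01}. The choice $\mathbf F=1$ gives $Y$. The choice $\mathbf F(u)=(1,u(1-u))$ gives the joint limit law of comparisons and exchanges \cite{Nei01}.

\subsection{Directions}
Fix $e\in\R^d$ and put
$$Z=\langle e,X\rangle,\qquad F=\langle e,\mathbf F\rangle,\qquad a=F(0),\qquad\mu=2\int_0^1F,\qquad g=F-\mu H .$$
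Then $Z$ solves \eqref{eq:SFPE} with the scalar toll $g$. With $b=F'(0)-\mu$ we have
\begin{equation}\label{eq:g}
g(u)=a+\mu u\ln u+bu+O(u^2),\qquad u\to0 .
\end{equation}
Throughout we assume $a\ne0$. The variable $Y$ corresponds to $F=1$, and $-Y$ to $F=-1$.

If $a>0$, we set
$$r(t)=\frac{2e^{at}}t,\qquad J(t)=\int_1^tr(s)\,ds,\qquad\kappa=a+F'(0)-\mu(\gamma+\ln2),$$
where $\gamma$ is Euler's constant. If $a<0$, we set
$$\varrho=\max_{0<u<1}\frac{g(u)}{H(u)} .$$
This maximum is attained, since the quotient tends to $-\infty$ at the endpoints. It is positive, since $g$ is centred and does not vanish identically. For $-Y$ we have $g=2H-1$ and $\varrho=1/\Gamma$.

\subsection{Conventions}
We write $\psi(t)=\E e^{tZ}$ and $L=\ln\psi$. The letters $c,C$ denote positive constants that depend only on $g$ and may change from line to line. The relation $\asymp$ means that the quotient lies between two such constants.

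\section{Statement of Results}

The first result concerns the multivariate equation.

\begin{thm}\label{thm:multi}
Let $X$ be the attracting fixed point of \eqref{eq:SFPE} and let $e\in\R^d$ be such that $a\neq0$. Then $Z=\langle e,X\rangle$ has a continuous density $f$, and the following holds as $x\to\infty$.
\begin{enumerate}[\rm(a)]
\item Let $a>0$, and let $w=w(x)\to\infty$ solve $r(w)=x$. There is $K\in(0,\infty)$ with
$$f(x)\sim\frac{K}{w\sqrt{2\pi ax}}\exp\Big(-xw+J(w)-\frac{a\mu}2w^2+\kappa w\Big),\qquad\P(Z>x)\sim\frac{f(x)}w .$$
\item Let $a<0$. Then $-\ln\P(Z>x)\asymp e^{x/\varrho}$. If $g/H$ has a maximizer $u_*$ for which $\ln u_*/\ln(1-u_*)$ is irrational, then $e^{-x/\varrho}\ln\P(Z>x)$ converges.
\end{enumerate}
\end{thm}

For the left tail of Quicksort the only maximizer is $u_*=1/2$. Our main theorem gives the precise asymptotics in this case, and shows that the limit in (b) does not exist.

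\begin{thm}\label{thm:left}
There is a real-analytic function $I:\R\to(0,\infty)$ with
$$I(x+2\ln2-1)=2I(x),\qquad 2I''>I'>0,$$
such that, as $x\to\infty$,
$$\P(Y\le-x)\sim\frac2\pi\sqrt{\frac{2I''(x)}{I'(x)}-1}\;e^{-I(x)},\qquad f_Y(-x)\sim I'(x)\,\P(Y\le-x).$$
The periodic function $e^{-\Gamma x}I(x)$ is not constant. In particular, \eqref{eq:KS} is false for every choice of $c_1,c_2>0$.
\end{thm}

\begin{cor}\label{cor:right}
There is $K\in(0,\infty)$ such that, with $2e^w/w=x$ and $w\to\infty$,
\begin{equation}\label{eq:right}
\P(Y>x)\sim\frac K{w^2\sqrt{2\pi x}}\exp\Big(-xw+\int_1^w\frac{2e^s}s\,ds-w^2-(2\gamma+2\ln2-1)w\Big)
\end{equation}
and $f_Y(x)\sim w\,\P(Y>x)$. Moreover, $Y$ is not infinitely divisible.
\end{cor}

The Kolmogorov distance between $(C_n-\E C_n)/n$ and $Y$ is $O(n^{-1/2+\eps})$ for every $\eps>0$, by \cite{FJ02}. So the two formulas for the tail probabilities of $Y$ also hold for the algorithm itself, as long as their values exceed $n^{-1/2+2\eps}$.

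For comparisons and exchanges, Theorem \ref{thm:multi}(a) applies to all $e=(e_1,e_2)$ with $e_1>0$. The parameters are $a=e_1$, $F'(0)=e_2$ and $\mu=2e_1+e_2/3$. Part (b) applies to all $e$ with $e_1<0$.

\subsection{Structure of the paper}
Section \ref{sec:tilt} introduces the exponential change of measure, reduces the tails to two estimates, and ends with an outline of the proof. Section \ref{sec:first} contains rough bounds for $\psi$. The two estimates are proved in Section \ref{sec:pos} for $a>0$, and in Section \ref{sec:delay} for $-Y$. The theorems are deduced in Section \ref{sec:proof}.

\begin{rem}
We do not treat general contracting matrices in \eqref{eq:general}, nor the directions with $a=0$. For $a<0$ we reach the precision $1+o(1)$ only for the Quicksort toll. The constant $K$ and the function $I$ are obtained as limits, not in closed form, and we do not estimate the amplitude of the oscillation.
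\end{rem}

\section{Exponential change of measure}\label{sec:tilt}

\subsection{The tilted recursion}
The first lemma is R\"osler's \cite{Roe91}. We recall the argument because our tolls are more general.

\begin{lem}
The function $\psi$ is entire, $\psi\ge1$ on $\R$, and for all complex $t$
\begin{equation}\label{eq:psi}
\psi(t)=\int_0^1\psi(ut)\,\psi((1-u)t)\,e^{tg(u)}\,du .
\end{equation}
\end{lem}

\begin{proof}
Fix $T$ and put $j(t)=\int_0^1\exp(tg(u)-2At^2u(1-u))\,du$. Since $\int g=0$, for $|t|\le1$ we have
$$j(t)\le1-(c-C|t|)\min(At^2,1)+Ct^2 .$$
Hence there is $t_1>0$ such that $j\le1$ on $[-t_1,t_1]$ for all large $A$. For $A$ large enough, $j\le1$ on the rest of $[-T,T]$ as well. By induction, the iterates started from $0$ have moment generating functions at most $e^{At^2}$ on $[-T,T]$. By Fatou's lemma so does $Z$. The other claims follow from $\E Z=0$ and \eqref{eq:SFPE}.
\end{proof}

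For $t>0$ let $\P_t$ be the measure with density $e^{tZ}/\psi(t)$. For $\eta\in\R$ define
\begin{gather*}
\phi_\eta(t)=\frac{\psi((1+i\eta)t)}{\psi(t)},\qquad\chi_\eta(t,x)=e^{i\eta tg(x/t)}\phi_\eta(x),\\
p_t(x)=\frac2t\,\frac{\psi(x)\psi(t-x)}{\psi(t)}\,e^{tg(x/t)},\qquad0<x<t/2 .
\end{gather*}
Thus $\eta\mapsto\phi_\eta(t)$ is the characteristic function of $tZ$ under $\P_t$, and $|\chi_\eta|\le1$. By \eqref{eq:psi} and the symmetry of $g$, the function $p_t$ is a probability density and
\begin{equation}\label{eq:phi}
\phi_\eta(t)=\int_0^{t/2}p_t(x)\,\chi_\eta(t,x)\,\phi_\eta(t-x)\,dx .
\end{equation}

\begin{lem}\label{lem:high}
$Z$ has a continuous density $f$, and $|\phi_\eta(t)|\le C|\eta|^{-4}$ for all $t\ge1$ and $\eta\ne0$.
\end{lem}

\begin{proof}
The toll $g$ is symmetric and centred with $g(0)\ne0$, so it is not affine. Hence $u\mapsto uz_1+(1-u)z_2+g(u)$ is analytic and nonconstant on $(0,1)$ for all $z_1,z_2$, and $Z$ has a density $f$. Put
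$$M(\xi)=\sup\{|\psi(t+i\xi')|:0\le t\le2,\ |\xi'|\ge\xi\}.$$
The functions $e^{tx}f(x)$, $0\le t\le2$, form a compact subset of $L^1$, so $M(\xi)\to0$ as $\xi\to\infty$. As in \cite{FJ00}, this improves itself. By \eqref{eq:psi},
$$M(\xi)\le CM(\xi/2)\int_0^{1/2}M(u\xi)\,du\le\tfrac1{16}M(\xi/2)$$
for large $\xi$. Thus $M(\xi)\le C\xi^{-4}$, and $f$ can be chosen continuous.

For $1\le t\le2$ we have $|\phi_\eta(t)|\le M(|\eta|)$. Suppose that the maximum of $|\phi_\eta|$ on some interval $[1,T]$ exceeds $M(|\eta|)$, and let $t>2$ be the smallest maximizer. Then $|\phi_\eta(t-x)|<|\phi_\eta(t)|$ for $0<x<t/2$, which contradicts \eqref{eq:phi}.
\end{proof}

\subsection{From the transform to the tails}
We use the saddle point method in the following form.

\begin{lem}\label{lem:saddle}
Let $x=x(t)$ and $\sigma=\sigma(t)>0$ be such that, as $t\to\infty$, $t\sigma\to\infty$ and
\begin{gather}
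L(t+z/\sigma)-L(t)-xz/\sigma\to z^2/2\qquad\text{for all }z\in\R,\label{eq:S1}\\
\lim_{A\to\infty}\limsup_{t\to\infty}\ t\sigma\int_{t\sigma|\eta|>A}|\phi_\eta(t)|\,d\eta=0 .\label{eq:S2}
\end{gather}
Then $f(x)\sim\psi(t)e^{-tx}/(\sqrt{2\pi}\,\sigma)$ and $\P(Z>x)\sim f(x)/t$.
\end{lem}

\begin{proof}
Let $\varphi_t$ be the density of $(Z-x)/\sigma$ under $\P_t$. By \eqref{eq:S1} it converges weakly to the standard normal density. By \eqref{eq:S2} the characteristic functions converge in $L^1$, so the densities converge uniformly. It remains to note that
$$f(x)=\frac{\psi(t)e^{-tx}}\sigma\,\varphi_t(0),\qquad\P(Z>x)=\psi(t)e^{-tx}\int_0^\infty e^{-t\sigma s}\varphi_t(s)\,ds .\qedhere$$
\end{proof}

\subsection{Outline of the proof}
In each case we need $\psi(t)$ up to a factor $1+o(1)$, and a Gaussian bound for $\phi_\eta(t)$.

If $a>0$, then $p_t$ is nearly exponential with the large rate $r(t)$: tiny pieces are split off, one after the other. Equation \eqref{eq:psi} is then almost linear and obeys a maximum principle. The fluctuations of $Z$ come from the number of pieces, and we bound $\phi_\eta$ by comparing one split with two splits of the same total size.

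For $-Y$ the splits are nearly even. A second Laplace transform turns \eqref{eq:psi} into $y'(\tau)=y(\tau-1)^2$. We show that $2^{-\tau}\ln y(\tau)$ approaches an analytic function of period $1$. If this function were constant, then $y'/y$ would have an imaginary period. This is impossible, because $y$ is the Laplace transform of a positive density.

\section{First estimates}\label{sec:first}

Bounding $\psi$ by supersolutions of \eqref{eq:psi} is the method of \cite{Roe91,Jan15,FH19b}. We use it in the following form.

\begin{lem}\label{lem:upper}
For all $t\ge0$ we have $\psi(t)\le2e^{B(t)+Ct}$, where $B(t)=e^{3at/2}-1$ if $a>0$, and $B(t)=\varrho t\ln t$ if $a<0$.
\end{lem}

\begin{proof}
We first check that
$$j(t):=\int_0^1\exp\big(B(ut)+B((1-u)t)-B(t)+tg(u)\big)\,du\to0,\qquad t\to\infty .$$
If $a<0$, the exponent equals $t(g-\varrho H)(u)$, which is negative outside a discrete subset of $(0,1)$. If $a>0$, the exponent equals $tg(x/t)-B(x)B(t-x)$ with $x=ut$, and by symmetry we may assume $x\le t/2$. By \eqref{eq:g},
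\begin{equation}\label{eq:gbound}
|tg(x/t)-at|\le Cx\ln(t/x),\qquad0<x\le t/2 .
\end{equation}
So the range $x\le1$ contributes $O(t^Ce^{at}e^{-3at/2})$. The range $x\ge1$ contributes at most $\exp(Ct-B(1)B(t/2))$.

Choose $t_0$ with $j\le1/3$ on $[t_0,\infty)$. Then choose $C$ with $\psi(t)e^{-B(t)-Ct}<2$ on $[0,t_0]$. At a first point $t>t_0$ where this function equals $2$, equation \eqref{eq:psi} would give $2\le4j(t)\le4/3$.
\end{proof}

\begin{lem}\label{lem:neg}
If $a<0$, then $L(t)=\varrho t\ln t+O(t)$ as $t\to\infty$. If $\ln u_*/\ln(1-u_*)$ is irrational for a maximizer $u_*$ of $g/H$, then $L(t)/t-\varrho\ln t$ converges.
\end{lem}

\begin{proof}
Restrict the integral in \eqref{eq:psi} to $|u-u_*|\le1/t$. By Jensen's inequality and the convexity of $L$, for large $t$,
$$L(t)\ge L(u_*t)+L((1-u_*)t)+\varrho tH(u_*)-\ln t-C .$$
Since $\sqrt{u_*}+\sqrt{1-u_*}>1$, the function $G(t)=L(t)-\varrho t\ln t-\sqrt t$ satisfies $G(t)\ge G(u_*t)+G((1-u_*)t)$ for large $t$. For $q(s)=e^{-s}G(e^s)$ this reads
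$$q(s)\ge\E\,q(s-\xi),\qquad s\ge s_0,$$
where $\xi$ equals $-\ln u_*$ with probability $u_*$, and $-\ln(1-u_*)$ otherwise. By induction $q$ is bounded below on $[s_0,\infty)$. By Lemma \ref{lem:upper} it is bounded above there. This proves the first claim. By convexity it follows that $L'(t)=\varrho\ln t+O(1)$, so $q$ is Lipschitz on $[s_0,\infty)$.

In the irrational case $\xi$ is nonarithmetic. Fix $s_1\ge s_0$ and iterate the inequality, starting from $s>s_1$, until the walk falls below $s_1$. As $s\to\infty$, the overshoot converges in law to $\nu(dv)=\P(\xi>v)\,dv/\E\xi$, by the renewal theorem. Hence
$$\ell:=\liminf_{s\to\infty}q(s)\ge\int q(s_1-v)\,\nu(dv)\qquad\text{for all }s_1\ge s_0 .$$
Now $q\ge\ell-o(1)$, $q$ is Lipschitz, and $\nu$ has a positive density near $0$. Together these force $q(s_1)\to\ell$.
\end{proof}

\section{Estimates in the case $a>0$}\label{sec:pos}

\subsection{The moment generating function}
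For $t\ge1$ put
$$L_*(t)=J(t)-\frac{a\mu}2t^2+\kappa t-\ln t,\qquad R(t)=\psi(t)e^{-L_*(t)} .$$
For $t\ge2$, equation \eqref{eq:psi} becomes
\begin{equation}\label{eq:R}
R(t)=\int_0^{t/2}K_t(x)R(t-x)\,dx,
\end{equation}
where
$$K_t(x)=r(t)\,k_t(x)\,e^{L_*(t-x)-L_*(t)},\qquad k_t(x)=\psi(x)e^{tg(x/t)-at} .$$
We write $x_0(t)=t^2/r(t)$.

\begin{lem}\label{lem:kernel}
For large $t$, with $r=r(t)$ and $x_0=x_0(t)$,
\begin{align}
\int_x^{t/2}K_t&\le Ce^{-cr\min(x,1)},\qquad0<x\le t/2,\label{eq:K1}\\
K_t(x)&=re^{-rx}\big(1+O(t^C/r)\big),\qquad0<x\le x_0,\label{eq:K2}\\
\int_0^{t/2}K_t&=1+O(t^C/r^2).\label{eq:K3}
\end{align}
\end{lem}

\begin{proof}
We have $L_*'\ge0$ on $[t/2,t]$ and $L_*'\ge cr$ on $[t-1,t]$. Therefore $L_*(t)-L_*(t-x)\ge cr\min(x,1)$. By \eqref{eq:gbound} and Lemma \ref{lem:upper}, $k_t(x)$ is at most $C$ for $x\le1/t$, at most $t^C$ for $1/t\le x\le1$, and at most $\exp(Ce^{3at/4})$ for $1\le x\le t/2$. In the last two ranges these bounds are smaller than $\exp(\frac c2r\min(x,1))$. This gives \eqref{eq:K1}.

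Let $x\le x_0$. Write $L_*'(t)=r+\beta$ with $\beta=-a\mu t+\kappa-1/t$, and $r'=r'(t)=r(a-1/t)$. By Taylor's formula, \eqref{eq:g} and $\psi(x)=1+O(x^2)$,
\begin{align*}
L_*(t-x)-L_*(t)&=-rx-\beta x+\tfrac12r'x^2+O(x^2+rx^3),\\
\ln k_t(x)&=\mu x\ln(x/t)+bx+O(x^2).
\end{align*}
Hence
$$K_t(x)=re^{-rx}\Big(1+\mu x\ln(x/t)+(b-\beta)x+\tfrac12r'x^2+O(t^C/r^2)\Big),$$
which implies \eqref{eq:K2}.

By \eqref{eq:K1}, the range $x>x_0$ contributes $O(e^{-ct^2})$ to the integral of $K_t$. Since $\int_0^\infty re^{-rx}x\ln x\,dx=(1-\gamma-\ln r)/r$, we obtain
$$\int_0^{t/2}K_t=1+\frac1r\Big[\mu\big(1-\gamma-\ln(rt)\big)+b-\beta+a-\frac1t\Big]+O(t^C/r^2).$$
As $\ln(rt)=\ln2+at$, the bracket equals $\mu(1-\gamma-\ln2)+b+a-\kappa=0$.
\end{proof}

\begin{lem}\label{lem:mgf}
$R(t)$ converges to a limit $K\in(0,\infty)$ as $t\to\infty$.
\end{lem}

\begin{proof}
\Step{1} Let $\omega_\pm(t)=1\pm e^{-at/2}$. We have $e^{-a(t-x)/2}\ge e^{-at/2}(1+ax/2)$, and $\int_0^{x_0}xK_t(x)\,dx\sim1/r(t)$. So Lemma \ref{lem:kernel} gives, for large $t$ and for both $\ell=x_0(t)$ and $\ell=t/2$,
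\begin{equation}\label{eq:barrier}
\pm\Big(\int_0^\ell K_t(x)\,\omega_\pm(t-x)\,dx-\omega_\pm(t)\Big)\ge\frac{a\,e^{-at/2}}{4r(t)} .
\end{equation}
Fix a large $T$, and constants $A_\pm>0$ with $A_+\omega_+<R<A_-\omega_-$ on $[T/2,T]$. By \eqref{eq:R} and \eqref{eq:barrier}, there is no first point $t>T$ at which one of these inequalities becomes an equality. Hence $R\asymp1$.

\Step{2} Consequently
$$R(t)=\int_0^{x_0(t)}K_t(x)R(t-x)\,dx+O(e^{-ct^2}).$$
The error is negligible compared with the right-hand side of \eqref{eq:barrier}, and $t-x_0(t)$ is eventually increasing. We can therefore repeat the comparison of Step 1, using only the values of $R$ on the window $W=[T-x_0(T),T]$. For large $T$ and all $t\ge T$ this gives
$$\omega_+(t)\min_W\frac R{\omega_+}\le R(t)\le\omega_-(t)\max_W\frac R{\omega_-}.$$
It remains to show that the oscillation of $R$ on $W$ tends to $0$ as $T\to\infty$.

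\Step{3} Let $r=r(T)$ and $A(t)=\int_{T-1}^tre^{-r(t-s)}R(s)\,ds$. For $t\in W$ we have $r(t)/r=1+O(T^2/r)$. By \eqref{eq:R}, \eqref{eq:K1} and \eqref{eq:K2}, it follows that $R(t)=A(t)+O(T^C/r)$ on $W$. Hence $A'=r(R-A)=O(T^C)$ on $W$. As $W$ has length $T^2/r$, the oscillation of $R$ on $W$ is $O(T^C/r)$.
\end{proof}

\subsection{The characteristic function}
The next proof extracts a two-point component from the recursion. This is a standard device for local limit theorems, see \cite{McD79}.

\begin{lem}\label{lem:fourierpos}
There is $\eps>0$ such that for all large $t$, with $r=r(t)$, and all $|\eta|\le r^{1/4}$,
$$|\phi_\eta(t)|\le e^2\exp\Big(-\eps r\int_{t-1}^t|1-e^{ia\eta s}|^2\,ds\Big).$$
\end{lem}

\begin{proof}
Write $\Delta(s)=|1-e^{ia\eta s}|$, and drop the index $\eta$.

\Step{1} Fix $s\in[t-1,t]$. Let $S_1$ have density $p_s$ and, given $S_1$, let $S_2$ have density $p_{s-S_1}$. Put $S=S_1$ if $S_1>1/r$, and $S=S_1+S_2$ otherwise. Note that $p_s(x)=K_s(x)R(s-x)/R(s)$, that $R\asymp1$, and that $r(\cdot)\asymp r$ on $[t-2,t]$. By \eqref{eq:K1},
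\begin{equation}\label{eq:Stail}
\P(S>x)\le Ce^{-c_0r\min(x,1)}
\end{equation}
for some $c_0>0$. Apply \eqref{eq:phi} once, and a second time on the event $S_1\le1/r$. This gives
$$\phi(s)=\E\big[\zeta(S)\,\phi(s-S)\big],$$
where $\zeta(S)$ is the conditional expectation, given $S$, of the product of the one or two factors $\chi$. In particular $|\zeta|\le1$.

Let $2/r\le x\le3/r$. The density of $S$ at $x$ is $\alpha_1+\alpha_2$, where
$$\alpha_1=p_s(x),\qquad\alpha_2=\int_0^{1/r}p_s(x')\,p_{s-x'}(x-x')\,dx' .$$
By \eqref{eq:K2}, $\alpha_1\asymp\alpha_2\asymp r$. Accordingly $\zeta(x)=(\alpha_1\zeta_1+\alpha_2\zeta_2)/(\alpha_1+\alpha_2)$, where $\zeta_j$ is an average of products of $j$ factors $\chi$. We have $\phi(x')=1+O(|\eta|x')$ for $x'\le1$. Together with \eqref{eq:gbound} this gives
$$|\zeta_j|\le1,\qquad\zeta_j=e^{ija\eta s}+O(|\eta|t/r),\qquad j=1,2 .$$
Since $|\alpha_1\zeta_1+\alpha_2\zeta_2|^2\le(\alpha_1+\alpha_2)^2-\alpha_1\alpha_2|\zeta_1-\zeta_2|^2$, we conclude that
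$$|\zeta(x)|\le1-c\Delta(s)^2+Ct^2r^{-3/2}.$$
The event $2\le rS\le3$ has probability at least $c$. Therefore
\begin{equation}\label{eq:gain}
\E\big[|\zeta(S)|e^{-S}\big]\le1-c/r-c\Delta(s)^2+Ct^2r^{-3/2}.
\end{equation}

\Step{2} Let $0<\eps\le c_0/8$, and for $s\in[t-2,t]$ define
$$D(s)=\eps r\int_{t-1}^{\max(s,t-1)}\Delta^2,\qquad B(s)=\exp\big(s-t+2-D(s)\big).$$
We claim that $|\phi|\le B$ on $[t-2,t]$; at $s=t$ this is the lemma. The claim holds on $[t-2,t-1]$, with strict inequality at $t-1$. If it fails, let $s>t-1$ be the first point with $|\phi(s)|=B(s)$.

On the event $S\le1$ put $V=D(s)-D(s-S)$. Since $\Delta\le2$ and $\Delta$ has Lipschitz constant $a|\eta|$,
$$0\le V\le4\eps rS,\qquad V\le2\eps r\big(S\Delta(s)^2+a^2\eta^2S^3\big).$$
By \eqref{eq:Stail}, $\E[Ve^V;S\le1]\le C\eps(\Delta(s)^2+\eta^2r^{-2})$, with $C$ independent of $\eps$. We also have $B(s)\ge e^{-4\eps r}$ and $e^V\le1+Ve^V$. So \eqref{eq:gain} yields
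\begin{align*}
1=\frac{|\phi(s)|}{B(s)}&\le\E\big[|\zeta(S)|e^{-S+V};S\le1\big]+e^{4\eps r}\,\P(S>1)\\
&\le1-c/r-(c-C\eps)\Delta(s)^2+O(t^2r^{-3/2}).
\end{align*}
For $\eps$ small and $t$ large the right-hand side is less than $1$, a contradiction.
\end{proof}

\section{A delay equation for the left tail}\label{sec:delay}

In this section $Z=-Y$, so that $g=2H-1$ and $\psi(\lambda)=\E e^{-\lambda Y}$. For $\Psi(\lambda)=\lambda^{-2\lambda}\psi(\lambda)$, $\lambda>0$, equation \eqref{eq:psi} takes the form
$$\lambda e^\lambda\Psi(\lambda)=\int_0^\lambda\Psi(x)\Psi(\lambda-x)\,dx .$$
By Lemma \ref{lem:upper}, $\Psi(\lambda)\le2\exp(-\lambda\ln\lambda/\ln2+C\lambda)$. Hence
$$y(\tau)=\int_0^\infty e^{\tau\lambda}\Psi(\lambda)\,d\lambda$$
is entire, tends to $0$ as $\tau\to-\infty$, and satisfies
\begin{equation}\label{eq:delay}
y'(\tau)=y(\tau-1)^2 .
\end{equation}
This is a continuous form of the classical equation for the generating function of the laws of $C_n$. A related equation governs the height of binary search trees \cite{Drm03}.

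Introduce the meromorphic functions $h=y'/y$ and $v=h'/h$. Taking the logarithmic derivative of $h(\tau)y(\tau)=y(\tau-1)^2$, and then differentiating once more, gives
\begin{align}
h(\tau)&=2h(\tau-1)-v(\tau),\label{eq:h}\\
v'(\tau)&=-h(\tau)v(\tau)+\big(h(\tau)+v(\tau)\big)v(\tau-1).\label{eq:v}
\end{align}
For real $\tau$, the numbers $h(\tau)$ and $h'(\tau)$ are the mean and the variance of the density $e^{\tau\lambda}\Psi(\lambda)/y(\tau)$. So $h$ and $v$ are positive on $\R$, and $h$ increases to infinity.

\subsection{Growth of the solution}

\begin{lem}\label{lem:conc}
$v(\tau)/h(\tau)\to0$ as $\tau\to+\infty$.
\end{lem}

\begin{proof}
Put $q=v/h=-(1/h)'$. By \eqref{eq:h}, $1+q(\tau)=2h(\tau-1)/h(\tau)$. Hence $0<q<1$ and $h(\tau-1)>h(\tau)/2$. By \eqref{eq:delay}, $y(\tau+1)=\int_{-\infty}^\tau y^2$. Therefore
$$1+q(\tau+1)=2h(\tau)\frac{y(\tau+1)}{y(\tau)^2}=2\int_0^\infty\exp\Big(-2\int_0^sm_\tau\Big)ds,\qquad m_\tau(s)=\frac{h(\tau-s/h(\tau))}{h(\tau)} .$$
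From $q<1$ we get $m_\tau(s)\ge1/(1+s)$, so the integrand is at most $(1+s)^{-2}$.

Suppose that $\bar q=\limsup_{\tau\to\infty}q(\tau)\in(0,1]$. For fixed $s$,
$$\liminf_{\tau\to\infty}m_\tau(s)\ge\max\Big(\frac1{1+\bar qs},\frac12\Big).$$
For large $s$ the maximum strictly exceeds its first entry. By Fatou's lemma,
$$1+\bar q<2\int_0^\infty(1+\bar qs)^{-2/\bar q}\,ds=\frac2{2-\bar q}.$$
This says $\bar q<\bar q^2$, which is impossible.
\end{proof}

\begin{lem}\label{lem:Theta}
There is a real-analytic function $\Theta$ on $\R$ with $\Theta(\tau+1)=2\Theta(\tau)$, $\Theta'>0$ and $\Theta''>0$, such that
\begin{equation}\label{eq:y}
y(\tau)=4\Theta'(\tau)\,e^{\Theta(\tau)}\big(1+O(2^{-\tau})\big),\qquad\tau\to+\infty .
\end{equation}
Moreover, there are $T$ and $\delta>0$ such that $\Theta'$ extends holomorphically to $|\Im\tau|<\delta$, and $h-\Theta'$ is holomorphic and bounded on $\{\Re\tau>T,\ |\Im\tau|<\delta\}$.
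\end{lem}

\begin{proof}
\Step{1} Let $\eps=1/100$. By Lemma \ref{lem:conc} choose $T$ with $v/h<\eps/2$ on $[T-1,T]$, and put $h_0=h(T-1)$. On this interval $h_0\le h<2h_0$. By continuity there is $\delta>0$ such that $h$ and $v$ are holomorphic on the rectangle $T-1\le\Re\tau\le T$, $|\Im\tau|\le2\delta$, and satisfy there
$$|v|<\eps h_0,\qquad|h|>h_0/2,\qquad|\arg h|<\eps .$$
Put $n=0$ on this rectangle, and $n=\lceil\Re\tau-T\rceil$ to the right of it. We claim that on the whole half-strip
\begin{equation}\label{eq:boot}
|v(\tau)|<\eps h_0(5/4)^n,\qquad|h(\tau)|\ge\tfrac12h_0(3/2)^n,\qquad|\arg h(\tau)|\le11\eps .
\end{equation}

Move to the right along a horizontal line. Suppose that the bound for $v$ holds before the point $\tau_1$, and holds at $\tau_1$ at least in the weak sense. Up to $\tau_1$, equation \eqref{eq:h} and induction on $n$ give
\begin{equation}\label{eq:prod}
h(\tau)=2h(\tau-1)(1-\zeta(\tau)),\qquad|\zeta(\tau)|\le\tfrac32\eps(5/6)^n .
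\end{equation}
So in the $n$-th step $|h|$ gains a factor of at least $3/2$, and $\arg h$ changes by at most $2\eps(5/6)^n$. Thus $h$ has no pole, and the two bounds for $h$ hold up to $\tau_1$.

If the bound for $v$ fails, there is a first point $\tau_1$ of failure. Equality holds there, and the derivative of $|v|$ along the line is nonnegative. But at this point $|v(\tau_1-1)|\le\frac45|v(\tau_1)|$ and $|v(\tau_1)|\le2\eps|h(\tau_1)|$. By \eqref{eq:v}, the derivative is at most
$$|h(\tau_1)|\,|v(\tau_1)|\Big(-\cos(11\eps)+\tfrac45(1+2\eps)\Big)<0 .$$
This contradiction proves \eqref{eq:boot}.

\Step{2} By \eqref{eq:h} and \eqref{eq:boot}, the limit
\begin{equation}\label{eq:hinf}
h_\infty(\tau)=\lim_{k\to\infty}2^{-k}h(\tau+k)=h(\tau)-\sum_{k\ge1}2^{-k}v(\tau+k)
\end{equation}
exists and is holomorphic in the interior of the half-strip. By \eqref{eq:prod} it has no zeros. It satisfies $h_\infty(\tau+1)=2h_\infty(\tau)$, which extends it to the strip $|\Im\tau|<2\delta$.

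From \eqref{eq:hinf} we get $h=h_\infty+O((5/4)^{\Re\tau})$. By Cauchy's estimate, the same relation holds between the derivatives when $|\Im\tau|\le\delta$. There $|h_\infty|\asymp2^{\Re\tau}$, so $v=h_\infty'/h_\infty+o(1)$ is bounded. Using \eqref{eq:hinf} again, $h=h_\infty+O(1)$ for $\Re\tau>T$, $|\Im\tau|\le\delta$.

\Step{3} For real $\tau$ we have $\ln y(\tau)=2\ln y(\tau-1)-\ln h(\tau)$. Hence the limit
$$\Theta(\tau):=\lim_{k\to\infty}2^{-k}\ln y(\tau+k)=\ln y(\tau)-\sum_{k\ge1}2^{-k}\ln h(\tau+k)$$
exists, and $\Theta(\tau+1)=2\Theta(\tau)$. By \eqref{eq:hinf}, $\Theta'=h_\infty>0$. Now $\ln h(\tau+k)=k\ln2+\ln\Theta'(\tau)+O(2^{-\tau})$ and $\sum k2^{-k}=2$, which gives \eqref{eq:y}.

Finally, let $v_0=\frac12\min_{[T-1,T]}v>0$. At a first real point $\tau>T$ with $v(\tau)=v_0$, equation \eqref{eq:v} would give $v'(\tau)>0$, which is impossible. So $v>v_0$ on $[T,\infty)$. The periodic function $\Theta''/\Theta'=v+o(1)$ is therefore at least $v_0$.
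\end{proof}

\subsection{The periodic factor is not constant}

\begin{lem}\label{lem:nonconst}
There is no $A>0$ with $\Theta'(\tau)=A\,2^\tau$ for all $\tau$.
\end{lem}

\begin{proof}
Suppose there is such an $A$. By Lemma \ref{lem:Theta}, the function $u(x)=h(\log_2x)-Ax$ is holomorphic on a sector $\{|x|>x_1,\ |\arg x|<\delta_1\}$ with $0<\delta_1<\pi/2$. It is bounded there by some $B\ge1$. Equation \eqref{eq:h} says that $u=\mathcal Tu$, where
$$(\mathcal Tu)(x)=\frac12u(2x)+\frac{\ln2}2\cdot\frac{A+u'(2x)}{A+u(2x)/(2x)} .$$
For $x_2>x_1$ consider the domains
$$D_1=\{|x|>x_2\},\qquad D_2=\{x_2+z:\ z\ne0,\ |\arg z|<\delta_1\}.$$
The domain $D_2$ lies in $D_1$ and in the sector.

Let $j\in\{1,2\}$ and $x\in D_j$. Then the open disc of radius $x_2\sin\delta_1$ around $2x$ lies in $D_j$. So every bounded holomorphic function $u_0$ on $D_j$ satisfies
$$|u_0'(2x)|\le\frac{\|u_0\|_\infty}{x_2\sin\delta_1},\qquad\Big|\frac{u_0(2x)}{2x}\Big|\le\frac{\|u_0\|_\infty}{2x_2}.$$
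Let $\mathcal B_j$ be the complete metric space of holomorphic functions on $D_j$ that are bounded by $B$. Since $\ln2<1$, for $x_2$ large $\mathcal T$ maps $\mathcal B_j$ into itself, with Lipschitz constant $\frac12+O(1/x_2)<1$. So it has a unique fixed point $u_j\in\mathcal B_j$.

The restrictions of $u$ and of $u_1$ to $D_2$ are both fixed points in $\mathcal B_2$, hence they coincide. By the identity theorem,
$$h(\tau)=A\,2^\tau+u_1(2^\tau)\qquad\text{on the half-plane }\Re\tau>\log_2x_2 .$$
Thus the meromorphic function $h=y'/y$ has the period $i\omega$, with $\omega=2\pi/\ln2$. It follows that $y(\tau+i\omega)/y(\tau)$ is constant. By uniqueness of Laplace transforms, $e^{i\omega\lambda}\Psi(\lambda)$ is then a constant multiple of $\Psi(\lambda)$. This is absurd, since $\Psi>0$ on $(0,\infty)$.
\end{proof}

\subsection{Back to the moment generating function}
The map $\Theta'$ is an analytic diffeomorphism from $\R$ onto $(0,\infty)$. From now on $\lambda$ and $\tau$ are related by $\lambda=\Theta'(\tau)$, and we put
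$$\Lambda(\lambda)=2\lambda\ln\lambda+\Theta(\tau)-\tau\lambda .$$
Doubling $\lambda$ adds $1$ to $\tau$. Direct computation gives
\begin{equation}\label{eq:Lambda}
\begin{gathered}
\Lambda'(\lambda)=2\ln\lambda+2-\tau,\qquad\Lambda''(\lambda)=\frac2\lambda-\frac1{\Theta''(\tau)},\\
\Lambda(2\lambda)=2\Lambda(\lambda)+2\lambda(2\ln2-1).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:mgfleft}
As $\lambda\to\infty$, we have $\psi(\lambda)\sim4\lambda\,(2\pi\Theta''(\tau))^{-1/2}\,e^{\Lambda(\lambda)}$.
\end{lem}

\begin{proof}
Let $s=\sqrt{\Theta''(\tau)}\asymp\sqrt\lambda$, and consider the probability density
$$\varphi_\tau(\xi)=s\,e^{\tau(\lambda+s\xi)}\Psi(\lambda+s\xi)/y(\tau),\qquad\xi>-\lambda/s .$$
Its moment generating function is $e^{-\lambda z/s}y(\tau+z/s)/y(\tau)$. By \eqref{eq:y} and $\Theta'''=O(\lambda)$, this tends to $e^{z^2/2}$. So $\varphi_\tau$ converges weakly to the standard normal density.

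Since $L$ is convex, $(\ln\Psi)''(x)\ge-2/x$. Hence there is a constant $C$ such that, for large $\tau$, the function $G(\xi)=e^{C\xi^2}\varphi_\tau(\xi)$ is log-convex, and thus convex, on $[-1,1]$. For $0<\eps\le1/2$ convexity gives
$$\frac2\eps\int_0^\eps G-\frac1{2\eps}\int_0^{2\eps}G\ \le\ G(0)\ \le\ \frac1{2\eps}\int_{-\eps}^\eps G .$$
Letting $\tau\to\infty$ and then $\eps\to0$, we get $\varphi_\tau(0)\to(2\pi)^{-1/2}$. In view of \eqref{eq:y}, this is the claim.
\end{proof}

\begin{lem}\label{lem:fourierleft}
There is $\eps>0$ such that $|\phi_\eta(\lambda)|\le\exp(-\eps\lambda\min(\eta^2,1))$ for all $\lambda\ge1$ and $\eta\in\R$.
\end{lem}

\begin{proof}
As $L$ is convex and $L(0)=0$, we have $\psi(x)\psi(\lambda-x)\le\psi(\lambda)$. Also $g<0$ near $0$. So there is $\lambda_0\ge2$ such that $\int_0^1p_\lambda\le2/\lambda\le1/4$ for all $\lambda\ge\lambda_0$.

Let $\eta\ne0$ and $m=\min(\eta^2,1)$. On the compact interval $1\le\lambda\le\lambda_0$ we have $|\phi_\eta(\lambda)|\le e^{-cm}$. Indeed, for small $\eta$ this follows from Taylor's formula, and for large $\eta$ from Lemma \ref{lem:high}. In between it follows from continuity and the existence of a density. Hence there is $\eps\in(0,1)$, independent of $\eta$, such that
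$$|\phi_\eta(\lambda)|<e^{-\eps m(\lambda+1)}$$
on $[1,\lambda_0]$. Suppose that $\lambda>\lambda_0$ is the first point where equality holds. In \eqref{eq:phi}, apply the inequality to $\phi_\eta(\lambda-x)$, and for $x\ge1$ also to $\phi_\eta(x)$. This gives
$$1\le\tfrac14e^{\eps m}+\tfrac34e^{-\eps m},$$
which is false because $0<\eps m<\ln3$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
The density is provided by Lemma \ref{lem:high}.

(a) Apply Lemma \ref{lem:saddle} with $t=w$, $x=r=r(t)$ and $\sigma^2=ar$. By Lemma \ref{lem:mgf}, $L=L_*+\ln K+o(1)$. Since $L_*'(t)=r+O(t)$, $L_*''(t)\sim ar$ and $L_*'''(t)=O(r)$, condition \eqref{eq:S1} holds.

For \eqref{eq:S2} we distinguish three ranges. If $a|\eta|t\le\pi$, Lemma \ref{lem:fourierpos} gives $|\phi_\eta(t)|\le C\exp(-c(t\sigma\eta)^2)$. If $a|\eta|t>\pi$ and $|\eta|\le r^{1/4}$, then
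$$\int_{t-1}^t|1-e^{ia\eta s}|^2\,ds\ge2-2\,\Big|\frac{\sin(a\eta/2)}{a\eta/2}\Big|\ge ct^{-2}.$$
So this range contributes $O(t\sigma r^{1/4}e^{-cr/t^2})=o(1)$. By Lemma \ref{lem:high}, the range $|\eta|>r^{1/4}$ contributes $O(t\sigma r^{-3/4})=o(1)$. Lemma \ref{lem:saddle} now gives the assertion.

(b) By Lemma \ref{lem:neg}, there is $C_1$ with $|L(t)-\varrho t\ln t|\le C_1t$ for large $t$. If $\varrho\ln t=x-C_1-1$, Markov's inequality gives $\P(Z>x)\le e^{-t}$. If $\varrho\ln t=x+C_1+1$, then $e^{tx}\le\psi(t)/2$, and so $\E[e^{tZ};Z>x]\ge\psi(t)/2$. By the Cauchy--Schwarz inequality,
$$\P(Z>x)\ge\frac{\psi(t)^2}{4\psi(2t)}\ge e^{-Ct}.$$
In both cases $t\asymp e^{x/\varrho}$, which proves the first claim.

In the irrational case let $\ell=\lim(L(t)/t-\varrho\ln t)$ and $n=e^{x/\varrho}$. For every $\theta>0$,
$$n^{-1}\ln\E e^{\theta n(Z-x)}\to\Lambda_0(\theta):=\varrho\theta\ln\theta+\ell\theta .$$
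Let $\theta_0>0$ be the minimizer of $\Lambda_0$. Markov's inequality gives $\limsup n^{-1}\ln\P(Z>x)\le\Lambda_0(\theta_0)$. Now take $\theta>\theta_0$. Since $\Lambda_0$ is differentiable, Chernoff's bound shows that $Z-x\to\Lambda_0'(\theta)>0$ in $\P_{\theta n}$-probability. Hence
$$\liminf_{x\to\infty}n^{-1}\ln\P(Z>x)\ge\Lambda_0(\theta)-\theta\Lambda_0'(\theta).$$
Letting $\theta\downarrow\theta_0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:left}]
We use the notation of Section \ref{sec:delay}.

\Step{1} By \eqref{eq:Lambda}, $\lambda\Lambda''(\lambda)$ is invariant under $\lambda\mapsto2\lambda$, and $\Lambda'''(\lambda)=O(\lambda^{-2})$. The logarithm of the prefactor in Lemma \ref{lem:mgfleft} is a Lipschitz function of $\ln\lambda$. Therefore, locally uniformly in $z\in\R$,
\begin{equation}\label{eq:clt}
L(\lambda+z\sqrt\lambda)-L(\lambda)-z\sqrt\lambda\,\Lambda'(\lambda)=\tfrac12z^2\lambda\Lambda''(\lambda)+o(1).
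\end{equation}
Fix $\lambda_1>0$ and let $\lambda=2^k\lambda_1\to\infty$. By \eqref{eq:clt}, the law of $\sqrt\lambda(Z-\Lambda'(\lambda))$ under $\P_\lambda$ converges to a centred normal law with variance $\lambda_1\Lambda''(\lambda_1)$. By Lemma \ref{lem:fourierleft}, the characteristic function of the limit is at most $e^{-\eps\xi^2}$ in modulus at every $\xi$. So the variance is at least $2\eps$. Thus $\Lambda''>0$, and $\Lambda''(\lambda)\asymp1/\lambda$.

\Step{2} By Step 1 and \eqref{eq:Lambda}, $\Lambda'$ is an analytic diffeomorphism from $(0,\infty)$ onto $\R$. For $x=\Lambda'(\lambda)$ define
$$I(x)=\lambda x-\Lambda(\lambda)=2\Theta'(\tau)-\Theta(\tau).$$
Then $I$ is analytic, with $I'(x)=\lambda>0$ and $I''(x)=1/\Lambda''(\lambda)$. By \eqref{eq:Lambda}, $I(x+2\ln2-1)=2I(x)$. As $I$ is strictly increasing, this forces $I>0$. Again by \eqref{eq:Lambda},
\begin{equation}\label{eq:pref}
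\frac{2I''(x)}{I'(x)}-1=\frac1{\Theta''(\tau)\Lambda''(\lambda)}>0 .
\end{equation}

\Step{3} Apply Lemma \ref{lem:saddle} with $t=\lambda$, $x=\Lambda'(\lambda)$ and $\sigma^2=\Lambda''(\lambda)$, so that $t\sigma\asymp\sqrt\lambda$. Condition \eqref{eq:S1} follows from \eqref{eq:clt}. For $|\eta|\le1$, Lemma \ref{lem:fourierleft} gives $|\phi_\eta(\lambda)|\le\exp(-c(t\sigma\eta)^2)$. For $|\eta|>1$, the geometric mean of the bounds in Lemmas \ref{lem:high} and \ref{lem:fourierleft} is $Ce^{-\eps\lambda/2}\eta^{-2}$. So \eqref{eq:S2} holds. With Lemma \ref{lem:mgfleft} we obtain
$$f_Y(-x)\sim\frac{4\lambda\,e^{-I(x)}}{2\pi\sqrt{\Theta''(\tau)\Lambda''(\lambda)}},\qquad\P(Y\le-x)\sim\frac{f_Y(-x)}\lambda .$$
By \eqref{eq:pref}, these are the asserted formulas.

\Step{4} Since $\Gamma(2\ln2-1)=\ln2$, the function $e^{-\Gamma x}I(x)$ is periodic. Suppose that it is constant. Then $\ln\lambda=\ln I'(x)=\Gamma x+\mathrm{const}$, and hence
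$$\tau=2\ln\lambda+2-x=(2-1/\Gamma)\ln\lambda+\mathrm{const}=\log_2\lambda+\mathrm{const}.$$
This means that $\Theta'(\tau)$ is a multiple of $2^\tau$, contrary to Lemma \ref{lem:nonconst}. Finally, $-\ln\P(Y\le-x)=I(x)+O(1)$. So $e^{-\Gamma x}\ln\P(Y\le-x)$ has no limit, which excludes \eqref{eq:KS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:right}]
The asymptotics are Theorem \ref{thm:multi}(a) with $F=1$, for which $a=1$, $\mu=2$ and $\kappa=1-2\gamma-2\ln2$.

Now let $L(t)=\ln\E e^{tY}$. We have $J(t)=2\int_0^1(e^{tx}-1)\frac{dx}x+2\ln t+\mathrm{const}$. So Lemma \ref{lem:mgf} gives, as $t\to\infty$,
$$L(t+2)-2L(t+1)+L(t)=2\int_0^1e^{tx}(e^x-1)^2\,\frac{dx}x-2+o(1).$$
Suppose that $Y$ is infinitely divisible, with Gaussian variance $s^2\ge0$ and L\'evy measure $\nu$. As all exponential moments are finite, the L\'evy--Khintchine formula holds for $L$ on $\R$, see \cite[Theorem 25.17]{Sat99}. The left-hand side above therefore equals
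$$s^2+\int e^{tx}(e^x-1)^2\,\nu(dx).$$
This is $O(e^t)$, so $\nu$ vanishes on $(1,\infty)$. The integral over $x<0$ tends to $0$. Hence the entire function
$$E(z)=\int_{(0,1]}e^{zx}(e^x-1)^2\Big(\nu(dx)-\frac{2\,dx}x\Big)$$
tends to $-2-s^2$ as $z\to+\infty$ along the real axis. It is of exponential type and bounded for $\Re z\le0$. By the Phragm\'en--Lindel\"of theorem, applied in the two right quadrants, $E$ is bounded and thus constant. But $E(z)\to0$ as $z\to-\infty$, a contradiction.
\end{proof}

\end{document}
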